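\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{te}{Theorem}[section]
\newtheorem{lem}[te]{Lemma}
\newtheorem{pr}[te]{Proposition}
\newtheorem*{lemA}{Lemma A}
\newtheorem*{lemB}{Lemma B}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\l{{\lambda}}
\def\a{{\alpha}}
\def\one{{\mathbf 1}}
\def\Hc{{\mathcal H}}

\begin{document}

\title{Riesz Means of Elliptic Operators in the Absence of Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of Riesz summability in $L^p$ that is valid for all elliptic operators on closed $n$-manifolds. For $1<p<\infty$, the means converge whenever $\delta\ge (n-1)|1/2-1/p|$, endpoint included, and there is an operator on the torus for which no smaller order works. Thus the curvature hypothesis in Sogge's theorem cannot be removed. For differential operators of order $m$ with convex cospheres, and for all differential operators of order $m$ on surfaces, we show that the critical order of the class is the larger of $n|1/2-1/p|-1/2$ and $(1-1/m)(n-1)|1/2-1/p|$.
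\end{abstract}
\maketitle

\section{Background}

Let $M$ be a closed manifold of dimension $n\ge2$ with a smooth positive density. Let $A$ be a classical elliptic pseudodifferential operator on $M$ of integer order $m\ge1$, self-adjoint and positive definite. By \cite{Sl}, $P=A^{1/m}$ is a classical operator of order one. We write $h(x,\xi)>0$ for the principal symbol of $P$, and call
$$\Sigma_x=\{\xi\in T_x^*M: h(x,\xi)=1\}$$
the \emph{cospheres}. They are \emph{convex} if each of them bounds a convex body. The Riesz means of order $\delta\ge0$ are
$$S^\delta_\l=(1-\l^{-m}A)_+^\delta .$$
We say that $A$ is \emph{$\delta$-summable in $L^p$} if $\sup_{\l>0}\|S_\l^\delta\|_{p\to p}<\infty$. For $p<\infty$ this holds exactly when $S_\l^\delta f\to f$ in $L^p$ for every $f\in L^p(M)$. The property passes to larger $\delta$ and to the dual exponent. Throughout,
$$\a=\a(p)=|1/2-1/p|.$$

The study of these means for general $A$ goes back to H\"ormander \cite{H1}, \cite{H2}. His bound for the spectral function, together with the work of Sogge \cite{S1}, Christ and Sogge \cite{CS}, and Seeger and Sogge \cite{SS}, gives the following theorem. See Chapter 5 of \cite{S2} for an account.

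\begin{te}\label{known}
Let $1\le p\le\infty$.
\begin{enumerate}
\item[(a)] Every $A$ is $\delta$-summable in $L^p$ for $\delta>(n-1)\a$.
\item[(b)] If the cospheres have nowhere vanishing Gaussian curvature and $\a\ge\frac1{n+1}$, then $A$ is $\delta$-summable in $L^p$ for $\delta>n\a-\frac12$.
\end{enumerate}
\end{te}

Part (a) comes from interpolating between $p=1$ and $p=2$. Part (b) is sharp already on the flat torus, by Herz's condition \cite{He}. It has been refined to endpoint estimates by Seeger \cite{Se}, Tao \cite{Ta} and Kim \cite{Ki}. Operators of higher order are treated by Sikora, Yan and Yao \cite{SYY}, again under the curvature hypothesis when the manifold is compact. The range of $p$ in (b) has recently been shown to be optimal as well: for the Laplacian, the order supplied by Sogge's spectral cluster estimates cannot be lowered on closed hyperbolic manifolds \cite{Z}. For $\a<\frac1{n+1}$ that order is $(n-1)\a/2$, which is half of the order in (a).

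Curvature of the cospheres is automatic for differential operators of order two, but it can fail for every higher order. This leaves a gap between the two parts of Theorem \ref{known} for each $p\ne1,2,\infty$. To our knowledge, it was not known whether (b) survives without the curvature hypothesis, or whether (a) can be improved at all. We answer both questions.

\section{The main result}

The order in Theorem \ref{known}(a) turns out to be the right one, and it is attained.

\begin{te}\label{main}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] If $1<p<\infty$ and $\delta\ge(n-1)\a$, then every $A$ is $\delta$-summable in $L^p$.
\item[(b)] There is a first order operator $A_\infty$ on $\T^n$, with convex cospheres, such that for every $1\le p\le\infty$ it is $\delta$-summable in $L^p$ only if $\delta\ge(n-1)\a$.
\end{enumerate}
\end{te}

So for $1<p<\infty$, the eigenfunction expansions of all elliptic operators are summable to order $\delta$ in $L^p$ if and only if $\delta\ge(n-1)\a$. The endpoint in (a) is false for $p=1$ and $p=\infty$, even on the flat torus.

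The cospheres of $A_\infty$ contain flat pieces, which cannot happen for a differential operator. For differential operators the answer depends on the order. Put
$$\delta_m(p)=\max\Big\{n\a-\frac12,\ \Big(1-\frac1m\Big)(n-1)\a\Big\}.$$

\begin{te}\label{diff}
Let $m\ge2$ be even and $1<p<\infty$.
\begin{enumerate}
\item[(a)] Every differential operator $A$ of order $m$ with convex cospheres is $\delta$-summable in $L^p$ for $\delta>\delta_m(p)$.
\item[(b)] Without convexity, the same holds for $\delta>\max\{n\a-\frac12,(n-1-\frac1m)\a\}$. When $n=2$ this is again $\delta>\delta_m(p)$.
\item[(c)] If $0\le\delta<\delta_m(p)$, some differential operator of order $m$ on $\T^n$ with convex cospheres is not $\delta$-summable in $L^p$.
\end{enumerate}
\end{te}

The two terms in $\delta_m(p)$ cross at $p=2+\frac{2m}{n-1}$. Hence the conclusion of Theorem \ref{known}(b) already fails in part of its range for operators of order four. Since $\delta_m(p)\to(n-1)\a$ as $m\to\infty$, the order in Theorem \ref{main} cannot be lowered within the class of all differential operators either. The case $m=2$ of Theorem \ref{diff} is known, by \cite{S1} and \cite{Z}. We do not decide the endpoint $\delta=\delta_m(p)$, nor the exact order for non-convex cospheres of fixed degree when $n\ge3$.

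Let us describe the proof of Theorem \ref{main}. At the critical order, each of the $\log\l$ time scales $\tau\in[\l^{-1},1]$ in the wave representation of $S_\l^\delta$ contributes $O(1)$ by the classical argument. To sum them we need a gain at all scales away from the two ends. At time scale $\tau$ we freeze the cosphere and cut it into caps. A cap with one noticeable principal curvature gains by dispersion. A cap with none sends its waves along a thin tube, and so gains in $L^1$. The total gain is a power of $\min\{\l\tau,\tau^{-1}\}$.

There is no such gain at long times, and the examples exploit this. They have a closed bicharacteristic along which the cosphere is flat, or nearly so, and across which the flow contracts. A wave is then squeezed onto this curve without dispersing. Following a wave near a hyperbolic trajectory for a logarithmic time is a familiar device in semiclassical analysis; see for instance \cite{CP}.

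\section{Geometric preliminaries}\label{s3}

We assume that $\l$ is large, since $S^\delta_\l$ has bounded rank for bounded $\l$. The letter $K$ denotes an arbitrarily large integer. Implicit constants never depend on $\l$ or on the parameters $\tau,r,L,\nu$ below.

\subsection{The half-wave group in a chart}
Fix a finite partition of unity subordinate to charts in which the density is Lebesgue measure. Let $\chi_0$ be one of its members. Let $\chi_1$ be a cutoff supported in the same chart and equal to $1$ near $\operatorname{supp}\chi_0$. We use the Lax--H\"ormander parametrix (\cite{H1}; \cite{Ty}, Chapter VIII). There is $t_1>0$ such that for $|t|\le t_1$,
\begin{equation}\label{lax}
e^{itP}(\chi_1f)(x)=(2\pi)^{-n}\int e^{i\Phi(t,x,\xi)}q(t,x,\xi)\,\widehat{\chi_1f}(\xi)\,d\xi+R(t)f(x).
\end{equation}
Here $R(t)$ has a kernel smooth in $(t,x,y)$, and $q$ is a symbol of order zero with compact $x$-support in the chart. The phase is homogeneous of degree one in $\xi$ and solves
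\begin{equation}\label{eik}
\partial_t\Phi=h(x,\nabla_x\Phi),\qquad \Phi(0,x,\xi)=x\cdot\xi .
\end{equation}
In particular, $\Phi=x\cdot\xi+th(x,\xi)+t^2\Phi_2(t,x,\xi)$ with $\Phi_2$ smooth for $\xi\ne0$.

We also fix two small constants, $c_*$ and $t_0\ll t_1$. How small they must be is determined in Section \ref{s5}.

\subsection{Sectors}
Choose $\beta\in C_c^\infty(\R^n\setminus0)$ equal to $1$ near all $\xi$ for which $\frac14\le h(x,\xi)\le4$ at some $x\in\operatorname{supp}\chi_1$. Set
$$B=\chi_1\,\beta(D/\l)\,\chi_0 .$$
Given $1\le L\le\l^{1/4}$, take a standard partition of unity on $\R^n\setminus0$ by $O(L^{n-1})$ nonnegative functions $\gamma_\nu$, homogeneous of degree zero, as in \cite{SSS}. Each $\gamma_\nu$ is supported in a cone of aperture $c_*/L$ about a unit vector $e_\nu$. Put
$$b_\nu(\xi)=\beta(\xi/\l)\gamma_\nu(\xi),\qquad B_\nu=\chi_1\,b_\nu(D)\,\chi_0,$$
so that $B=\sum_\nu B_\nu$. Each $b_\nu$ is a bump function adapted to a box, so the kernel of $b_\nu(D)$ has $L^1$ norm $O(1)$. Thus $B_\nu$ is uniformly bounded on every $L^p$. By Plancherel's theorem, any partial sum of the $B_\nu$ has norm $O(1)$ on $L^2$.

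The kernel of $(1-\chi_1)b_\nu(D)\chi_0$ is $O(\l^{-K})$ in every Schwartz seminorm, and that of $R(t)b_\nu(D)\chi_0$ is $O(\l^{-K})$. By \eqref{lax}, the kernel of $e^{itP}B_\nu$ is therefore
\begin{equation}\label{ker}
(2\pi)^{-n}\chi_0(y)\int e^{i(\Phi(t,x,\xi)-y\cdot\xi)}q(t,x,\xi)b_\nu(\xi)\,d\xi+O(\l^{-K}).
\end{equation}
The same holds for $B$, with $\beta(\xi/\l)$ in place of $b_\nu$. The errors $O(\l^{-K})$ are smaller than every bound that we shall claim, and we omit them.

\subsection{Tangent coordinates}\label{tc}
Given $x$ and $\nu$, let $\omega=e_\nu/h(x,e_\nu)\in\Sigma_x$ and
$$\Pi=\{\eta:\nabla_\xi h(x,\omega)\cdot\eta=0\}.$$
Euler's identity gives $\nabla_\xi h(x,\omega)\cdot\omega=1$, so $\omega$ is uniformly transverse to $\Pi$. Each $\xi\in\operatorname{supp}b_\nu$ can be written uniquely as $\l\rho(\omega+\eta)$, with $\rho\sim1$, $\eta\in\Pi$ and $|\eta|\lesssim c_*/L$. If $z_\Pi$ denotes the orthogonal projection of $z\in\R^n$ to $\Pi$, then
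\begin{equation}\label{zz}
|z\cdot\omega|+|z_\Pi|\sim|z|.
\end{equation}
Define $H$ on $\Pi$ by
$$h(x,\omega+\eta)=1+H(\eta).$$
Then $H(0)=0$ and $\nabla H(0)=0$. Since $\omega$ lies in the kernel of $\nabla_\xi^2h(x,\omega)$,
\begin{equation}\label{hess}
\|\nabla^2H(0)\|\sim\|\nabla^2_\xi h(x,e_\nu)\|.
\end{equation}

Suppose now that $A$ is a differential operator, and let $v\in\Pi$ be a unit vector. The function $s\mapsto(1+H(sv))^m$ is a polynomial of degree $m$, with leading coefficient $h(x,v)^m\neq0$. So $H(sv)$ vanishes to order at most $m$ at $s=0$, and so does $(1+H(sv))^{-1}-1$. By compactness,
\begin{equation}\label{type}
\sum_{k=2}^m|\partial_v^kH(0)|\gtrsim1,\qquad \sum_{k=2}^m\big|\partial_v^k(1+H)^{-1}(0)\big|\gtrsim1,
\end{equation}
uniformly in $x$, $\omega$ and $v$.

\section{Tools for estimating $S_\l^\delta$}\label{s4}

In this section $1<p<2$, so that $\a=1/p-1/2\in(0,1/2)$.

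\subsection{Functions of $P$}
We quote two standard facts, neither of which requires curvature. The first is H\"ormander's estimate \cite{H1}, which says that $\one_{[\mu,\mu+1)}(P)$ has norm $O(\mu^{(n-1)/2})$ from $L^1$ to $L^2$ for $\mu\ge1$. By interpolation,
\begin{equation}\label{weyl}
\|\one_{[\mu,\mu+1)}(P)\|_{p\to2}\lesssim\mu^{(n-1)\a}.
\end{equation}

The second is the functional calculus (\cite{Ty}, Chapter XII). If $\varphi$ ranges over a bounded subset of $C_c^\infty(\R)$, the operators $\varphi(P/\l)$ form a bounded family of pseudodifferential operators of order zero. Hence they are uniformly bounded on $L^p$. If $\varphi$ is supported in $[\frac14,4]$, every term in the symbol expansion is supported where $\frac14\le h/\l\le4$. In that case
\begin{equation}\label{loc}
\|\varphi(P/\l)(\chi_0-B)\|_{1\to2}\lesssim\l^{-K}.
\end{equation}

\subsection{Decomposition in time}
For a fixed $g\in C_c^\infty([-1,1])$ and $\l^{-1}\le\tau\le t_0$, let
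$$T_\tau=\frac1\tau\int g(t/\tau)e^{it(P-\l)}\,dt,\qquad N=\l\tau .$$
These operators are uniformly bounded on $L^2$ and commute with functions of $P$.

\begin{lem}\label{time}
For each $\delta\ge0$ there is a choice of $g$ such that
$$\|S_\l^\delta\|_{p\to p}\lesssim1+\l^{-\delta}\sup_{\mu\sim\l}\|\one_{[\mu,\mu+1)}(P)\|_{p\to2}+\sum_{\chi_0}\sum_\tau(\l\tau)^{-\delta}\|T_\tau B\|_{p\to p},$$
where $\tau$ runs over the numbers $2^{-j}t_0$, $j\ge0$, that are at least $\l^{-1}$.
\end{lem}

\begin{proof}
For $u\ge0$, write $(1-u^m)_+^\delta=\varphi_0(u)+\varphi(u)(1-u)_+^\delta$, with $\varphi_0\in C_c^\infty(\R)$ and $\varphi\in C_c^\infty((\frac12,2))$. It suffices to treat $\l^{-\delta}\varphi(P/\l)(\l-P)_+^\delta$.

Let $\Psi$ be the convolution of $u_+^\delta$ with a Schwartz function whose Fourier transform is supported in $[-1,1]$ and equals $1$ on $[-\frac12,\frac12]$. Put
$$\psi(u)=\Psi(u)-2^\delta\Psi(u/2),\qquad e(u)=u_+^\delta-t_0^{-\delta}\Psi(t_0u).$$
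The Fourier transform of $u_+^\delta$ is homogeneous of degree $-\delta-1$ and smooth away from the origin. Therefore $\widehat\psi\in C_c^\infty([-1,1])$, and $e$ is bounded and rapidly decreasing. Let $\tau_j=2^{-j}t_0$, and choose $J$ with $1\le\l\tau_J<2$. Telescoping gives
$$u_+^\delta=e(u)+\sum_{0\le j<J}\tau_j^{-\delta}\psi(\tau_ju)+\tau_J^{-\delta}\Psi(\tau_Ju).$$

We substitute $u=\l-P$ and multiply by $\l^{-\delta}\varphi(P/\l)$. The last term becomes a function of $P/\l$ lying in a bounded subset of $C_c^\infty$, and contributes $O(1)$. For the first term, split the spectrum into unit intervals and use the decay of $e$ and the inclusion $L^2\subset L^p$. Finally, $\psi(\tau(\l-P))=T_\tau$ for $g(t)=\widehat\psi(-t)/2\pi$. By \eqref{loc},
$$\varphi(P/\l)T_\tau\chi_0=\varphi(P/\l)T_\tau B+O_{p\to p}(\l^{-K}),$$
and we sum over $\tau$ and $\chi_0$.
\end{proof}

\subsection{Localization to cubes}
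Tile the chart by cubes $Q$ of side $\tau$. Let $Q^*$ be the concentric dilate of $Q$ by a large constant. Consider the kernel \eqref{ker} for $B$. If $|t|\le\tau$ and $|x-y|$ exceeds a large multiple of $\tau$, the $\xi$-gradient of its phase has size $\sim|x-y|$. Integration by parts then bounds the kernel of $T_\tau B$ by $\l^n(\l|x-y|)^{-K}$. By Schur's test and the bounded overlap of the $Q^*$,
\begin{equation}\label{cubes}
\|T_\tau B\|_{p\to p}\lesssim1+\sup_Q\|\one_{Q^*}T_\tau B\one_Q\|_{p\to p}.
\end{equation}
As in Fefferman's argument \cite{F}, we shall combine this with H\"older's inequality
\begin{equation}\label{holder}
\|\one_{Q^*}f\|_p\lesssim\tau^{n\a}\|f\|_2 .
\end{equation}

\subsection{From kernel decay to $L^p\to L^2$ bounds}
For $\l^{-1}\le r\le2t_0$, we write $W_r$ for any operator
$$W_r=\int g_r(t/r)e^{it(P-\l)}\,dt,$$
with $g_r$ in a fixed bounded subset of $C_c^\infty([-1,1])$. We call $W_r$ \emph{dyadic} if $r\le2/\l$, or if $g_r$ is supported in $\frac14\le|t|\le1$. Observe that
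\begin{equation}\label{tt}
T_\tau^*T_\tau=\tau^{-1}W_{2\tau}.
\end{equation}
This $W_{2\tau}$ is a sum of $O(\log2N)$ dyadic operators $W_r$ with $\l^{-1}\le r\le2\tau$. The next lemma is the usual Tomas argument.

\begin{lem}\label{tomas}
Let $X\subset M$, $\Lambda\ge1$ and $\gamma>0$. Suppose that for every dyadic $W_r$ with $r\le2\tau$, the kernel of $W_rB_\nu$ is $O(\Lambda\l^{n-1}(\l r)^{-\gamma})$ when $y\in X$. Then
$$\|T_\tau B_\nu\one_X\|_{p\to2}\lesssim(\Lambda\l^n/N)^{\a}\,N^{-\min\{\gamma\a,\,1/2-\a\}}(\log2N)^{1/2}.$$
\end{lem}

\begin{proof}
The norm of $W_rB_\nu$ on $L^2$ is $O(r)$. Interpolating this with the kernel bound,
$$\tau^{-1}\|W_rB_\nu\one_X\|_{p\to p'}\lesssim(\Lambda\l^n/N)^{2\a}(\l r)^{-2\gamma\a}(\l r/N)^{1-2\a}.$$
Since $1\le\l r\le2N$, the product of the last two factors is $O(N^{-\min\{2\gamma\a,1-2\a\}})$. Sum over $r$, and use
$$\|T_\tau B_\nu f\|_2^2\le\|T_\tau^*T_\tau B_\nu f\|_{p'}\|B_\nu f\|_p. \qedhere$$
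\end{proof}

\section{The role of curvature}\label{s5}

We now estimate the kernels that appear in Lemma \ref{tomas}. In part (b) below, the curvature may be small, provided that it is large compared with the width of the sector.

\begin{lem}\label{kernel}
Let $G(x,y)$ be the kernel of $W_rB_\nu$, and put $\mu=\l r$. There are constants $C$ and $C_2$ for which the following hold.
\begin{enumerate}
\item[(a)] We always have $|G(x,y)|\lesssim\l^{n-1}L^{1-n}$.
\item[(b)] Let $W_r$ be dyadic and $r\le2L^{-2}$. Suppose that
$$\|\nabla_\xi^2h(x_0,e_\nu)\|\ge C_2L^{-1/2}$$
at a point $x_0$ with $|y-x_0|\le\sqrt n\,L^{-2}$. Then $|G(x,y)|\lesssim L^C\l^{n-1}\mu^{-1/2}$.
\item[(c)] Let $W_r$ be dyadic, let $L=1$, and let $A$ be a differential operator. Then $|G(x,y)|\lesssim\l^{n-1}\mu^{-1/m}$. If the cospheres are convex, then $|G(x,y)|\lesssim\l^{n-1}\mu^{-(n-1)/m}$.
\end{enumerate}
\end{lem}

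\begin{proof}
Fix $x$ and $y$. In \eqref{ker}, substitute $t=rs$, $x-y=rz$ and $\xi=\l\rho(\omega+\eta)$, using the coordinates of Section \ref{tc}. This gives
$$G=r\l^n\int_\Pi\gamma_\nu(\omega+\eta)\iint e^{i\mu(\rho F(s,\eta)-s)}a_0(s,\rho,\eta)\,d\rho\,ds\,d\eta .$$
The amplitude $a_0$ has bounded derivatives, and it is supported where $s\in\operatorname{supp}g_r$ and $\rho\sim1$. The function $F$ is
\begin{equation}\label{F}
\begin{aligned}
F(s,\eta)&=r^{-1}\big(\Phi(rs,x,\omega+\eta)-y\cdot(\omega+\eta)\big)\\
&=z\cdot(\omega+\eta)+s(1+H(\eta))+O(r).
\end{aligned}
\end{equation}
For bounded $s$, all derivatives of the error term are $O(r)$ as well. Thus $\partial_sF\sim1$ when $t_0$ is small. Integrating in $\rho$, we obtain
\begin{equation}\label{red0}
G=r\l^n\int_\Pi\gamma_\nu(\omega+\eta)\int e^{-i\mu s}a_1(s,\mu F(s,\eta),\eta)\,ds\,d\eta,
\end{equation}
where $a_1$ and its derivatives decay rapidly in the middle variable. The inner integral is $O(1/\mu)$, and $\eta$ ranges over a set of measure $O(L^{1-n})$. This proves (a).

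\medskip
\emph{Reduction to an integral over the cosphere.} By (a), we may assume that $\mu>2$ and that $g_r$ is supported in $\frac14\le|s|\le1$. If $|z|$ is smaller than a suitable constant, then $|F|\gtrsim1$ in \eqref{red0}, and so $G=O(\l^{n-1}\mu^{1-K})$. If $|z|$ is larger than a suitable constant, integration by parts in $\xi$ in \eqref{ker} gives $G=O(\l^{n-1}L^K\mu^{1-K})$. Both bounds suffice for (b) and (c), with $K=2$ and $K=n+1$ respectively. So we assume that $|z|\sim1$.

Let $s=\Theta(u,\eta)$ be the inverse of $s\mapsto u=F(s,\eta)$, and set $\sigma(\eta)=\Theta(0,\eta)$. By \eqref{F},
\begin{equation}\label{sigma}
\sigma(\eta)=-\frac{z\cdot(\omega+\eta)}{1+H(\eta)}+O(r),
\end{equation}
and this relation may be differentiated any number of times. In the inner integral of \eqref{red0}, use $u=\mu F(s,\eta)$ as the variable. Every $\eta$-derivative of $\mu(\Theta(u/\mu,\eta)-\Theta(0,\eta))$ is $O(|u|)$, and $a_1$ decays rapidly in $u$. It follows that
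\begin{equation}\label{red}
G=\l^{n-1}\int_\Pi e^{-i\mu\sigma(\eta)}a_2(\eta)\gamma_\nu(\omega+\eta)\,d\eta,
\end{equation}
where $a_2$ has bounded derivatives.

\medskip
\emph{Proof of (b).} By \eqref{sigma},
$$\nabla\sigma(0)=-z_\Pi+O(r),\qquad\nabla^2\sigma(0)=(z\cdot\omega)\nabla^2H(0)+O(r).$$
We have $|x-x_0|\lesssim L^{-2}$. So \eqref{zz} and \eqref{hess} yield
$$|\nabla\sigma(0)|+\|\nabla^2\sigma(0)\|\ge cC_2L^{-1/2}-O(L^{-2})$$
for some $c>0$. The third derivatives of $\sigma$ are bounded, and $|\eta|\lesssim1/L$ in \eqref{red}. If $C_2$ is large, there are therefore a unit vector $v$ and $k\in\{1,2\}$ with $|\partial_v^k\sigma|\ge L^{-1/2}$ on a ball containing the support of the integrand. On each line parallel to $v$, integrate by parts if $k=1$, and apply van der Corput's lemma if $k=2$. In either case the integral in \eqref{red} is $O(L^C\mu^{-1/2})$.

\medskip
\emph{Proof of (c).} Let $\mathcal D\subset\Pi$ be a closed ball about $0$, of radius $O(c_*)$, whose interior contains the support of the integrand in \eqref{red}. Choose a small $\epsilon_0>0$, and then take $c_*$ and $t_0$ much smaller than $\epsilon_0$. If $|z_\Pi|\ge\epsilon_0$, then $|\nabla\sigma|\ge\epsilon_0/2$ on $\mathcal D$, and the integral is $O(\mu^{-K})$.

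Suppose instead that $|z_\Pi|<\epsilon_0$, so that $|z\cdot\omega|\sim1$. Fix a unit vector $v\in\Pi$. By \eqref{sigma} and \eqref{type}, there is $2\le k\le m$ with $|\partial_v^k\sigma|\gtrsim1$ on $\mathcal D$. Van der Corput's lemma gives the bound $\mu^{-1/m}$.

Assume in addition that the cospheres are convex. By \eqref{sigma}, $|\sigma|\sim1$ on $\mathcal D$. First let $\sigma>0$, and let $\sigma_*=\sigma(\eta_*)$ be its maximum over $\mathcal D$. Put
$$f(\eta)=F(\sigma_*,\eta).$$
By Lemma A in the Appendix, $f$ is convex. Since $\partial_sF\sim1$ and $F(\sigma(\eta),\eta)=0$, we have
$$\sigma_*-\sigma(\eta)=u(\eta)f(\eta),$$
where $u\sim1$ has bounded derivatives. In particular, $f\ge0$ on $\mathcal D$ and $f(\eta_*)=0$. By \eqref{F} and \eqref{type}, $\sum_{k=2}^m|\partial_v^kf(\eta_*)|\gtrsim1$ for every unit vector $v$. Now introduce polar coordinates about $\eta_*$. Lemma B, with $d=n-1$, applies on each ray and gives the bound $\mu^{-(n-1)/m}$. If $\sigma<0$, let $\sigma_*$ be the minimum and use $f=-F(\sigma_*,\cdot)$ instead.
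\end{proof}

\section{Proof of the upper bounds}\label{s6}

The case $p=2$ is trivial, so by duality we take $1<p<2$. The classical estimate for $T_\tau B$ on $L^p$ is $N^{(n-1)\a}$. The following improvement holds for every $A$.

\begin{pr}\label{gain}
There is $c=c(p,n)>0$ such that
$$\|T_\tau B\|_{p\to p}\lesssim N^{(n-1)\a}\min\{N,\tau^{-1}\}^{-c}.$$
\end{pr}

\begin{proof}
Let $L=\min\{N,\tau^{-1}\}^\kappa$, where $0<\kappa\le\frac14$ will be chosen later. Then
$$L^4\le N,\qquad\tau\le L^{-2}.$$
In view of \eqref{cubes}, it is enough to bound $\one_{Q^*}T_\tau B\one_Q$ for one cube $Q$. Let $x_Q$ be its center. Call $\nu$ \emph{curved} if $\|\nabla^2_\xi h(x_Q,e_\nu)\|\ge C_2L^{-1/2}$, and \emph{flat} otherwise.

\medskip
\emph{Curved sectors.} By Lemma \ref{kernel}(b), we may apply Lemma \ref{tomas} with $X=Q$, $\Lambda=L^C$ and $\gamma=\frac12$. Put $c_p=\min\{\a/2,1/2-\a\}>0$. Using \eqref{holder} and summing over the sectors, we get
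$$\sum_{\nu\ \rm curved}\|\one_{Q^*}T_\tau B_\nu\one_Q\|_{p\to p}\lesssim L^{n-1+C\a}N^{(n-1)\a-c_p}(\log2N)^{1/2}.$$
We fix $\kappa$ so small that the right side is $O(N^{(n-1)\a-c_p/2})$.

\medskip
\emph{Flat sectors.} Fix $y\in Q$ and a flat $\nu$. Let $k_\nu=T_\tau B_\nu\delta_y$ be the corresponding column of the kernel. By \eqref{tt} and Lemma \ref{kernel}(a),
\begin{equation}\label{col}
\|k_\nu\|_2^2\le\|T_\tau^*T_\tau B_\nu\delta_y\|_\infty\,\|B_\nu\delta_y\|_1\lesssim\l^nN^{-1}L^{1-n}.
\end{equation}

Next we locate $k_\nu$. Put $\mathbf v=\nabla_\xi h(x_Q,e_\nu)$. For $x\in Q^*$ and $\xi\in\operatorname{supp}b_\nu$, flatness and Taylor's formula give
$$\nabla_\xi h(x,\xi)=\mathbf v+O(L^{-1/2}L^{-1}+L^{-2}+\tau)=\mathbf v+O(L^{-3/2}).$$
Hence, for $|t|\le\tau$,
$$\nabla_\xi\big(\Phi(t,x,\xi)-y\cdot\xi\big)=x-y+t\mathbf v+O(\tau L^{-3/2}).$$
Let $\mathcal T_\nu$ be the neighborhood of the segment $\{y-t\mathbf v:|t|\le\tau\}$ whose radius is a large multiple of $\tau L^{-3/2}$. Then
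\begin{equation}\label{tube}
|\mathcal T_\nu|\lesssim\tau^nL^{-3(n-1)/2}.
\end{equation}

Take $x\in Q^*\setminus\mathcal T_\nu$, and rescale $\xi$ by $\l$ in \eqref{ker}. The phase becomes $N$ times a function with bounded derivatives, whose gradient is at least $L^{-3/2}$. Each derivative of the amplitude costs a factor $L$. So each integration by parts gains $L^3/N\le N^{-1/4}$, and $|k_\nu(x)|\lesssim\l^nN^{-K}$. On $\mathcal T_\nu$ we use the Cauchy--Schwarz inequality with \eqref{col} and \eqref{tube}. Altogether,
$$\|k_\nu\|_{L^1(Q^*)}\lesssim N^{(n-1)/2}L^{-5(n-1)/4}.$$

There are $O(L^{n-1})$ sectors. So the operator $\one_{Q^*}T_\tau\sum_{\nu\ \rm flat}B_\nu\one_Q$ has norm $O(N^{(n-1)/2}L^{-(n-1)/4})$ on $L^1$. Its norm on $L^2$ is $O(1)$. By interpolation, its norm on $L^p$ is
$$O\big(N^{(n-1)\a}L^{-(n-1)\a/2}\big).$$
The proposition follows with $c=\min\{c_p/2,\kappa(n-1)\a/2\}$.
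\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\delta\ge(n-1)\a$. Insert \eqref{weyl} and Proposition \ref{gain} into Lemma \ref{time}. We find
$$\|S_\l^\delta\|_{p\to p}\lesssim1+\sum_\tau\big((\l\tau)^{-c}+\tau^c\big).$$
The sum is over dyadic $\tau\in[\l^{-1},t_0]$, so it is $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diff}(a) and (b)]
Take $L=1$. Let $\gamma=(n-1)/m$ in the convex case and $\gamma=1/m$ in general, and put
$$\delta_*=\max\{n\a-\tfrac12,\ (n-1-\gamma)\a\}.$$
Lemmas \ref{kernel}(c) and \ref{tomas} give
\begin{equation}\label{p2}
\|T_\tau B\|_{p\to2}\lesssim\tau^{-n\a}N^{\delta_*}(\log2N)^{1/2}.
\end{equation}
By \eqref{cubes} and \eqref{holder}, $\|T_\tau B\|_{p\to p}\lesssim N^{\delta_*}(\log2N)^{1/2}$.

Now apply \eqref{p2} with $\tau=t_0$ and with a function $g\ge0$ of integral one. Then $T_{t_0}$ is a function of $P$ whose modulus is at least $\frac12$ on $[\l,\l+1)$. Together with \eqref{loc}, this yields
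$$\|\one_{[\l,\l+1)}(P)\|_{p\to2}\lesssim\l^{\delta_*}(\log\l)^{1/2}$$
for all large $\l$. Lemma \ref{time} now shows that $A$ is $\delta$-summable in $L^p$ for every $\delta>\delta_*$.
\end{proof}

\section{Proof of the lower bounds}\label{s7}

\subsection{Subordination}
We first record that summability controls narrow spectral multipliers. The formula behind this is classical; see \cite{Tr}.

\begin{lem}\label{sub}
Suppose that $A$ is $\delta$-summable in $L^p$, and let $k>\delta+1$ be an integer. If $F$ is smooth and supported in $[-\Lambda,\Lambda]$, and $E\ge b>0$, then
$$\big\|F\big((A-E)/b\big)\big\|_{p\to p}\lesssim_\Lambda(E/b)^\delta\|F\|_{C^k}.$$
\end{lem}

\begin{proof}
Taylor's formula and the beta integral give $F(u)=\int F_\delta(w)(w-u)_+^\delta\,dw$, where
$$F_\delta(w)=c_{k,\delta}\int(v-w)_+^{k-\delta-2}F^{(k)}(v)\,dv .$$
This function vanishes for $w>\Lambda$, and it is $O(\|F\|_{C^k})$ on $[-2\Lambda,\Lambda]$. For $w<-2\Lambda$, integrating by parts $k$ times shows that it is $O(|w|^{-\delta-2}\|F\|_\infty)$. Hence $\|F_\delta\|_1\lesssim_\Lambda\|F\|_{C^k}$. On the other hand,
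$$\big(w-(A-E)/b\big)_+^\delta=b^{-\delta}(E+bw-A)_+^\delta .$$
This operator vanishes if $E+bw\le0$. Otherwise it is $(E/b+w)^\delta$ times a Riesz mean, so its norm is $O_\Lambda((E/b)^\delta)$ for $w\le\Lambda$.
\end{proof}

\subsection{The operators}
Let $d=n-1$, and use coordinates $(\theta,y)\in\T\times\T^d$, where $\T=\R/2\pi\mathbb Z$. The dual variables are $(\zeta,\eta)$. Choose a smooth real vector field $Y$ on $\T^d$ with $Y(y)=y$ for $|y|\le1$. Put
$$V=\tfrac12(Y\cdot D_y+D_y\cdot Y),\qquad D=-i\partial .$$
For even $m\ge2$, define
$$A_m=(D_\theta+V)^m+(-\Delta_y)^{m/2}+1 .$$
This is a self-adjoint, positive definite differential operator. Its principal symbol $(\zeta+Y\cdot\eta)^m+|\eta|^m$ is elliptic and convex.

To define $A_\infty$, take a smooth convex body with the origin in its interior. We require that it lie in $\{2\|Y\|_\infty|\eta|\le1\}$, and that its boundary coincide with $\{\zeta=1\}$ near $(1,0)$. Let $h_0$ be its Minkowski functional. Then $h_0\ge2|Y\cdot\eta|$, and $h_0(\zeta,\eta)=\zeta$ in a conic neighborhood of $(1,0)$. Set
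$$A_\infty=h_0(D_\theta,D_y)+V+C_0 .$$
This is a classical self-adjoint operator of order one. Its principal symbol $h_0+Y\cdot\eta$ is positive and convex. We choose the constant $C_0>0$ so large that $A_\infty$ is positive definite.

\begin{pr}\label{lower}
Let $1\le p\le\infty$. If $A_m$ is $\delta$-summable in $L^p$, then $\delta\ge(1-1/m)(n-1)\a$. If $A_\infty$ is $\delta$-summable in $L^p$, then $\delta\ge(n-1)\a$.
\end{pr}

\begin{proof}
By duality, assume that $p\ge2$. Let $\l$ be a large integer. Fix $\chi\in C_c^\infty(\{|y|<1\})$, normalized so that the functions
$$u_s(\theta,y)=e^{i\l\theta}e^{ds/2}\chi(e^sy),\qquad s\ge0,$$
have norm one in $L^2(\T^n)$. On their supports, $V=-i(y\cdot\partial_y+d/2)$ is the generator of dilations. Hence
\begin{equation}\label{us}
\partial_su_s=iVu_s,\qquad\|V^ju_s\|_2\lesssim_j1,\qquad\||D_y|^ju_s\|_2\lesssim_je^{js}.
\end{equation}
Also $\|u_0\|_p\sim1$ and $\|u_s\|_{p'}\sim e^{-ds\a}$.

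For $A_m$, put $\Hc=(A_m-\l^m)/(m\l^{m-1})$ and $j=m$. For $A_\infty$, put $\Hc=A_\infty-C_0-\l$ and let $j\ge2$ be any integer. We claim that in both cases
\begin{equation}\label{err}
\|\Hc u_s-Vu_s\|_2\lesssim\l^{-1}+\l^{1-j}e^{js}.
\end{equation}
For $A_m$, this follows from \eqref{us} on expanding $(\l+V)^m$. For $A_\infty$, it follows from \eqref{us} and the inequality $|h_0(\l,\eta)-\l|\lesssim_j\l^{1-j}|\eta|^j$. That inequality holds because the left side vanishes when $|\eta|/\l$ is small, and is $O(|\eta|)$ otherwise.

Define $s_*$ by $e^{s_*}=\epsilon\l^{1-1/j}$, where $\epsilon>0$ is a small constant. Duhamel's formula, \eqref{us} and \eqref{err} give
$$\|e^{is_*\Hc}u_0-u_{s_*}\|_2\lesssim s_*/\l+\epsilon^j .$$
The left side is thus at most $\frac14$ when $\epsilon$ is small and $\l$ is large.

Choose $\varphi\in C_c^\infty([-1,1])$ equal to $1$ near $0$. Since $\|\Hc u_0\|_2\lesssim1$, there is a constant $\Lambda$ with $\|u_0-\varphi(\Hc/\Lambda)u_0\|_2\le\frac14$. For $F(u)=e^{is_*u}\varphi(u/\Lambda)$, we conclude that
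$$\tfrac12\le|\langle F(\Hc)u_0,u_{s_*}\rangle|\le\|F(\Hc)\|_{p\to p}\|u_0\|_p\|u_{s_*}\|_{p'}.$$
Therefore
$$\|F(\Hc)\|_{p\to p}\gtrsim\l^{(1-1/j)(n-1)\a}.$$
In both cases $\Hc$ has the form $(A-E)/b$ with $E/b\sim\l$, and $\|F\|_{C^k}\lesssim(\log\l)^k$. So Lemma \ref{sub} bounds the same norm by $\l^\delta(\log\l)^k$. Letting $\l\to\infty$, we obtain $\delta\ge(1-1/j)(n-1)\a$. For $A_\infty$ we then let $j\to\infty$.
\end{proof}

This proves Theorem \ref{main}(b). It also proves Theorem \ref{diff}(c) when $\delta<(1-1/m)(n-1)\a$. In the remaining case $\delta<n\a-\frac12$, and we take $A=(-\Delta)^{m/2}+1$ on $\T^n$. After increasing $\delta$ slightly, we may assume that $\delta>0$. If $A$ were $\delta$-summable, transference (\cite{SW}, Chapter VII) would make $(1-|\xi|^m)_+^\delta$ a multiplier of $L^p(\R^n)$. This contradicts Herz's necessary condition \cite{He}.

\section{Appendix}

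We prove the two lemmas used for convex cospheres in Section \ref{s5}.

\subsection{Convexity of the phase}

\begin{lemA}
Suppose that the cospheres are convex and that $t_1$ is small. Then $\nabla_\xi^2\Phi(t,x,\xi)$ is positive semidefinite for $0\le t\le t_1$, and negative semidefinite for $-t_1\le t\le0$.
\end{lemA}

\begin{proof}
The function $h(x,\cdot)$ is the Minkowski functional of a convex body, so it is convex. Fix $\xi\ne0$ and a vector $v$. Let $w=\partial_v^2\Phi$, where $\partial_v$ acts in $\xi$. Differentiating \eqref{eik} twice gives
$$\partial_tw-\nabla_\xi h\cdot\nabla_xw=\big\langle\nabla^2_\xi h\;\nabla_x\partial_v\Phi,\nabla_x\partial_v\Phi\big\rangle\ge0,$$
with the derivatives of $h$ evaluated at $(x,\nabla_x\Phi)$. So $w$ is nondecreasing in $t$ along the characteristics of this transport equation, and it vanishes at $t=0$.
\end{proof}

\subsection{An oscillatory integral with convex phase}
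The next lemma is a variant of well-known estimates for convex phases of finite type; compare \cite{BNW} and \cite{Su}. We include the proof because our phase is convex only up to a smooth positive factor.

\begin{lemB}
Let $f$ and $u$ lie in a bounded subset of $C^\infty([0,b])$. Suppose that $f$ is convex and nonnegative, and that
$$f(0)=0,\qquad\sum_{k=1}^m|f^{(k)}(0)|\ge c,\qquad u\ge c,$$
where $c>0$. Let $b$ be sufficiently small in terms of these data. Then for $d\ge1$, $\mu\ge1$ and every smooth $a$ vanishing near $b$,
$$\Big|\int_0^be^{i\mu u(\rho)f(\rho)}a(\rho)\rho^{d-1}\,d\rho\Big|\lesssim\mu^{-d/m}\|a\|_{C^{d+1}}.$$
\end{lemB}

\begin{proof}
Put $\mathcal M(\rho)=\sum_{k=1}^m|f^{(k)}(0)|\rho^k\ge c\rho^m$. Taylor's formula shows that $|f^{(k)}(\rho)|\lesssim\rho^{-k}\mathcal M(\rho)$ for every $k\ge0$. All norms on the space of polynomials of degree at most $m$ are equivalent, and the Taylor remainder is $O(\rho^{m+1})$. So for small $b$ we also have $\sup_{[0,\rho]}f\gtrsim\mathcal M(\rho)$.

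The function $f$ is nondecreasing and convex, which gives
$$\rho f'(\rho)\ge f(\rho)\gtrsim\mathcal M(\rho).$$
For small $b$, the phase $\phi=uf$ therefore satisfies
$$\phi'(\rho)\ge\big(u/\rho-|u'|\big)f\gtrsim\mathcal M(\rho)/\rho,\qquad|\phi^{(k)}(\rho)|\lesssim\rho^{-k}\mathcal M(\rho).$$
Decompose the integral smoothly into pieces where $\rho\sim2^{-j}$. Integrating by parts $d+1$ times bounds the $j$-th piece by
$$2^{-jd}(1+\mu2^{-jm})^{-d-1}\|a\|_{C^{d+1}},$$
up to a constant. The sum over $j$ is $O(\mu^{-d/m}\|a\|_{C^{d+1}})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BNW} Bruna, J., Nagel, A., and Wainger, S. {\em Convex hypersurfaces and Fourier transforms}, Ann. of Math. \textbf{127} (1988), 333--365.

\bibitem{CS} Christ, M. and Sogge, C. D. {\em The weak type $L^1$ convergence of eigenfunction expansions for pseudodifferential operators}, Invent. Math. \textbf{94} (1988), 421--453.

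\bibitem{CP} Colin de Verdi\`ere, Y. and Parisse, B. {\em \'Equilibre instable en r\'egime semi-classique I}, Comm. Partial Differential Equations \textbf{19} (1994), 1535--1563.

\bibitem{F} Fefferman, C. {\em A note on spherical summation multipliers}, Israel J. Math. \textbf{15} (1973), 44--52.

\bibitem{He} Herz, C. {\em On the mean inversion of Fourier and Hankel transforms}, Proc. Nat. Acad. Sci. U.S.A. \textbf{40} (1954), 996--999.

\bibitem{H1} H\"ormander, L. {\em The spectral function of an elliptic operator}, Acta Math. \textbf{121} (1968), 193--218.

\bibitem{H2} H\"ormander, L. {\em On the Riesz means of spectral functions and eigenfunction expansions for elliptic differential operators}, Some Recent Advances in the Basic Sciences, Vol. 2, Yeshiva University, 1969, 155--202.

\bibitem{Ki} Kim, J. {\em Endpoint bounds for a class of spectral multipliers on compact manifolds}, arXiv:1602.05978.

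\bibitem{Se} Seeger, A. {\em Endpoint estimates for multiplier transformations on compact manifolds}, Indiana Univ. Math. J. \textbf{40} (1991), 471--533.

\bibitem{SS} Seeger, A. and Sogge, C. D. {\em Bounds for eigenfunctions of differential operators}, Indiana Univ. Math. J. \textbf{38} (1989), 669--682.

\bibitem{SSS} Seeger, A., Sogge, C. D., and Stein, E. M. {\em Regularity properties of Fourier integral operators}, Ann. of Math. \textbf{134} (1991), 231--251.

\bibitem{Sl} Seeley, R. T. {\em Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. \textbf{10} (1967), 288--307.

\bibitem{SYY} Sikora, A., Yan, L., and Yao, X. {\em Sharp spectral multipliers for operators satisfying generalized Gaussian estimates}, arXiv:1211.1295.

\bibitem{S1} Sogge, C. D. {\em On the convergence of Riesz means on compact manifolds}, Ann. of Math. \textbf{126} (1987), 439--447.

\bibitem{S2} Sogge, C. D. {\em Fourier integrals in classical analysis}, second edition, Cambridge University Press, 2017.

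\bibitem{SW} Stein, E. M. and Weiss, G. {\em Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

\bibitem{Su} Sugimoto, M. {\em A priori estimates for higher order hyperbolic equations}, Math. Z. \textbf{215} (1994), 519--531.

\bibitem{Ta} Tao, T. {\em Weak-type endpoint bounds for Riesz means}, Proc. Amer. Math. Soc. \textbf{124} (1996), 2797--2805.

\bibitem{Ty} Taylor, M. E. {\em Pseudodifferential operators}, Princeton University Press, 1981.

\bibitem{Tr} Trebels, W. {\em Multipliers for $(C,\alpha)$-bounded Fourier expansions in Banach spaces and approximation theory}, Lecture Notes in Mathematics \textbf{329}, Springer, 1973.

\bibitem{Z} {\em Bochner--Riesz means and the Lusin conjecture on closed manifolds}, arXiv preprint (2026), arXiv:2612.26928.

\end{thebibliography}
\end{document}
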